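# Frozen Dark Solitons in Waveguide Polariton Fluids Separate Direct and Reservoir Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find exact time-dependent dark solitons of a waveguide polariton fluid that fills its own excitonic reservoir. One input waveform holds the whole transverse profile still from switch-on to the continuous wave limit, for any beam shape, power and loss. We prove a converse with error bounds: under a measurable sensitivity condition, keeping one feature of the output image constant forces this waveform. Its overshoot is the ratio of the continuous wave and direct interaction constants, and its decay gives the complete memory function of the reservoir. Neither needs a density calibration, a fit or a small nonlinear phase. The same test detects a reservoir that diffuses or is fed nonlinearly.

---

Polaritons inherit a strong nonlinearity from their excitonic part, and its size decides whether few-particle quantum effects are within reach [1]. In a planar waveguide their envelope obeys a Gross-Pitaevskii equation (GPE) in the propagation distance, and it supports dark solitons [2]. Walker et al. [3] used the healing length of these solitons to obtain a continuous wave (CW) interaction constant of 25–37 μeV μm², more than ten times the picosecond value. They ascribed the excess to a reservoir generated by the polaritons. A stationary state, however, senses only the sum of the direct and reservoir interactions [3,4]. Their separation of the two relied on another experiment at a different detuning, and gave only a lower bound on the reservoir lifetime.

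Later work in microcavities separated the contributions by fitting the Bogoliubov spectrum of a uniform fluid [5,6]. It also identified oscillator-strength saturation as a major part of the direct interaction [7] and extracted that interaction from photon correlations [8]. Most recently, Malabat et al. [9] resolved direct, reservoir and thermal terms by fitting the linear modulation response of a single resonator mode, with one relaxation time for each slow process. Exact polariton dark solitons are known for models without a reservoir [10,11], while soliton motion in the presence of a reservoir has been treated perturbatively [12]. We know of no exact solution that follows a soliton while its reservoir fills.

In this work we construct such solutions for an arbitrary reservoir memory, and show that they turn the soliton into a null indicator. The input power is varied so that the soliton does not change, and the interactions are read from the input waveform. Unlike Refs. [5–7,9], this requires no linearization about a stationary state and no assumed form of the memory. Unlike Ref. [3], it requires no knowledge of the coupling efficiency, the loss or the input profile, and the soliton need not have formed completely. The results are analytical, and we report no new measurements or simulations. Proofs are given in supplemental sections S1–S5.

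We start from the model of Ref. [3] for the photon field $A$, the exciton field $\psi$ and the reservoir density $n_R$:

$$\Big[i\partial_t+i\gamma_p+v_g\Big(i\partial_z+\frac{\partial_x^2}{2\beta}\Big)\Big]A=\frac{\Omega}{2}\psi, \tag{1a}$$

$$\big[i\partial_t+i(\gamma_e+\gamma_r)-g_X(|\psi|^2+n_R)\big]\psi=\frac{\Omega}{2}A, \tag{1b}$$

$$\partial_t n_R=2\gamma_r|\psi|^2-2\gamma_R n_R. \tag{1c}$$

Here $v_g$ and $\beta$ are the photon group velocity and wavenumber, and $\Omega$ is the Rabi frequency. The rates $\gamma_p$, $\gamma_e$, $\gamma_r$ and $\gamma_R$ describe photon loss, exciton loss, capture into the reservoir and reservoir decay. The number of quantum wells is absorbed into $g_X$.

Let $X^2$ and $C^2=1-X^2$ be the exciton and photon fractions of the lower polariton, and let $u=C^2v_g$. In the retarded time $\tau=t-z/u$ the polariton envelope obeys

$$i\partial_z\Psi+\frac{\partial_x^2\Psi}{2\beta}+\frac{i\alpha}{2}\Psi=\frac gu\big(|\Psi|^2+K*|\Psi|^2\big)\Psi. \tag{2}$$

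The star denotes causal convolution in $\tau$, and the reservoir is initially empty. Equations (1) give

$$g=g_XX^4,\qquad K(\tau)=2\gamma_re^{-2\gamma_R\tau},\qquad \alpha=\frac2u\big[C^2\gamma_p+X^2(\gamma_e+\gamma_r)\big].$$

Section S5 derives Eq. (2) with an error bound, and shows that saturation changes only $g$ and the prefactor of $K$.

From now on $K$ is any real, continuously differentiable function, so a distribution of trap lifetimes is allowed. "Exact" will always refer to Eq. (2). The direct interaction constant is $g$. For integrable $K$ the CW constant is $g_{\rm cw}=g(1+\int_0^\infty K\,d\tau)$.

A beam of power $P(\tau)=P_0f(\tau)$ is switched on at $\tau=0$ with $f(0)=1$. It passes a fixed mask, which imposes a normalized profile $U_0(x)$. We write $\Psi=\sqrt{\eta P}\,e^{-\alpha z/2}V$, where the unknown factor $\eta$ converts power to density. With $\lambda=g\eta P_0/u$,

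$$i\partial_zV+\frac{\partial_x^2V}{2\beta}=\lambda e^{-\alpha z}\big[f|V|^2+K*(f|V|^2)\big]V,\qquad V|_{z=0}=U_0. \tag{3}$$

For an ordinary pulse, each time slice moves in a reservoir written by earlier slices of different shape. No single interaction constant then describes the pulse.

We now choose the *matched waveform* $f=p$, defined by

$$p+K*p=1\qquad(\tau\ge0). \tag{4}$$

If $V$ is independent of $\tau$, the bracket in Eq. (3) equals $(p+K*p)|V|^2=|V|^2$. Hence

$$\Psi(x,z,\tau)=\sqrt{\eta P_0\,p(\tau)}\;e^{-\alpha z/2}\,U(x,z) \tag{5}$$

solves Eq. (2) exactly, for as long as $p>0$, whenever

$$i\partial_zU+\frac{\partial_x^2U}{2\beta}=\lambda e^{-\alpha z}|U|^2U. \tag{6}$$

Equation (6) is also the equation of a CW beam of power $P_0g/g_{\rm cw}$. Every CW pattern therefore has a pulsed counterpart whose normalized image is frozen. At each point the growing reservoir replaces exactly the blueshift lost by the falling polariton density. The waveform does not depend on the mask, the power, the loss or the device length $L$.

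The matched waveform is positive for all time whenever $K$ is nonnegative, nonincreasing and integrable. In that case $e^{-K(0)\tau}\le p\le1$, and $p$ tends to $g/g_{\rm cw}$ (section S2).

For $\alpha=0$, Eq. (6) is integrable, and Eq. (5) carries all its multisoliton solutions over to the fluid with memory. A single soliton with phase angle $\phi$ on the background density $n(\tau)=n_0p(\tau)$ is

$$\Psi=\sqrt{n(\tau)}\left[\cos\phi\,\tanh\frac{x-\sigma z}{\sqrt2\,\xi}+i\sin\phi\right]e^{-ign_0z/u}, \tag{7}$$

with $\sigma=\sin\phi\sqrt{gn_0/(\beta u)}$. Its healing length is constant and satisfies

$$\xi^2=\frac{u}{2\beta\cos^2\!\phi\;n(\tau)\,g_{\rm app}(\tau)},\qquad g_{\rm app}(\tau)=\frac{g}{p(\tau)}. \tag{8}$$

The healing-length relation used in Ref. [3] is the limit $\tau\to\infty$ of Eq. (8). For the reservoir of Eq. (1c),

$$p=\frac{1+re^{-\Lambda\tau}}{1+r},\qquad g_{\rm app}=\frac{g_{\rm cw}}{1+re^{-\Lambda\tau}}, \tag{9}$$

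where $r=\gamma_r/\gamma_R$ and $\Lambda=2(\gamma_r+\gamma_R)$. The picosecond and CW constants are the two ends of one logistic curve, traced by a single soliton of fixed width.

We now turn to the determination of the interactions. Differentiating Eq. (4) gives $K=j+K*j$, where $j=-\dot P/P_0$. For a matched pulse, therefore,

$$\frac{g_{\rm cw}}{g}=\frac{P(0)}{P(\infty)},\qquad K=j+j*j+j*j*j+\cdots. \tag{10}$$

The series converges uniformly on bounded intervals, and a record of duration $T$ gives $K$ on $[0,T]$. Only ratios of powers in one pulse enter. Equation (3) contains the interactions only through $K$ and the product $g\eta$. Thus Eq. (10) recovers everything except the absolute scale of $g$, which no solution of Eq. (3) can reveal without a calibration of $\eta$.

To use Eq. (10) one must recognize the matched pulse from the output alone. One number is enough. Let

$$F(\tau)=\int w(x)\,|V(x,L,\tau)|^2dx,$$

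where $w$ is a bounded real weight. An example is the fraction of the output power that passes a slit placed on the soliton core. Let $F_{\rm cw}(\lambda)$ be the same quantity for $U$. We fix a window $[0,T]$ on which $p>0$ and consider continuous waveforms. Section S3 proves three statements.

**(i)** Suppose that $F_{\rm cw}'(0)\ne0$, so that the slit signal responds to power at low power. If $f\not\equiv p$ on $[0,T]$, then $F$ is constant there for only finitely many $P_0$ in any bounded range. A waveform that freezes $F$ over any interval of powers, however high or narrow, is the matched one.

For a single power we need the sensitivity $S(\tau)$. This is the immediate change of $F$ per unit change of $f$ at time $\tau$ along the matched pulse. It can be measured with a small power step. Its initial value is the logarithmic slope $\lambda F_{\rm cw}'(\lambda)$ of the CW curve.

**(ii)** Fix $\lambda$ and suppose that $S\neq0$ on $[0,T]$. Allow the pulse an arbitrary rising edge on $[-t_r,0]$, with $0\le f\le2$ there. Let $\varepsilon=\max_{[0,T]}|F-F_{\rm cw}(\lambda)|$. There are constants $d,M>0$, independent of $f$, such that $|f(0)-1|<d$ and $\varepsilon+t_r<d/M$ imply

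$$\max_{[0,T]}|f-p|\le M(\varepsilon+t_r). \tag{11}$$

Here $t_r$ is measured in any fixed unit. In particular, a sharp edge and a constant slit signal force $f=p$, and the entire profile inside the waveguide is then frozen.

**(iii)** Under the same hypothesis, with $t_r=0$, choose a gain $\kappa$ such that $0<\kappa S<2$ on $[0,T]$. The shot-to-shot correction

$$f_{l+1}(\tau)=f_l(\tau)-\kappa\,[F_l(\tau)-F_{\rm cw}] \tag{12}$$

converges geometrically to $p$ from any sufficiently close starting waveform.

The target $F_{\rm cw}$ is taken from a CW image, so Eq. (12) involves no solution of a propagation equation. We prove that $S\ne0$ at low power if $F'_{\rm cw}(0)\ne0$, and on an initial window at any power where the CW slope is nonzero. Elsewhere it has to be checked, or statement (i) used instead.

The null can also be tested without a fast detector. If the pulse is cut off at $T'$, a time-integrating camera records the slit fraction $\int_0^{T'}fF\,d\tau/\int_0^{T'}f\,d\tau$. This is independent of $T'$ exactly when $F$ is constant.

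We next ask whether freezing tests the reservoir hypothesis itself. A slow blueshift could also come from mobile excitons, or from carriers created by two-photon absorption. In section S4 we let the delayed blueshift be a general convergent causal series in the density, nonlocal in $x$. We show that one waveform can freeze weak gratings of every period, at all small powers, only if:

- the linear delayed response is local;
- the waveform is the matched one;
- every higher-order delayed term vanishes on that waveform.

Diffusion, two-photon feeding and bimolecular decay each violate these conditions.

A mobile but linear reservoir can still be characterized completely. Let $K_k$ be its memory at transverse wavenumber $k$. A weak grating of that wavenumber is frozen, at any background power, by the solution of Eq. (4) with kernel $K_k$. Equation (10) then gives $K_k$. If a diffusion constant $D$ is added to Eq. (1c), the matched waveform decays at the rate $\Lambda+Dk^2$.

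We now evaluate the predictions for the device of Ref. [3], which has $\hbar\Omega=9$ meV, $X^2=0.58$, $v_g=58$ μm ps⁻¹ and $L=600$ μm. The ratio $r=15$ proposed there predicts an overshoot of 16. The image seen at 10 mW CW should thus be held by a pulse starting at 160 mW. The overshoot decays in one sixteenth of the reservoir lifetime. This is 23 ps at the lower bound of 375 ps from Ref. [3], and 31–94 ps for the lifetimes of 0.5–1.5 ns found in the different structure of Ref. [9].

The published loss rates give $1/\alpha\approx370$ μm, which equals the nonlinear length of a 7 μm wide soliton. Loss is therefore not a small correction to the usual healing-length relation, whereas it drops out of Eq. (10).

The main practical limit is the rising edge. Equation (2) omits group velocity dispersion, which acts on the time scale $(k''L)^{1/2}\approx2.2$ ps. Here $k''=\Omega^2/(2v_g|\delta|^3)$, and $\hbar\delta=-3.8$ meV is the detuning from the exciton. The edge should be longer than this and shorter than $1/\Lambda$, which leaves at least a decade. Our bounds give the order of the resulting errors, but not numerical error bars for a given device.

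The principle has precedents in other fields. Holding a response fixed and recording the drive is the idea of the voltage clamp [13]. Equation (4) has the form of the relation between creep and relaxation in viscoelasticity [14], and shaped bunches are used to flatten accelerator wakefields [15]. Equation (12) is an iterative learning scheme [16]. In optics, delayed responses are measured at small nonlinear phase by pump-probe beam deflection [17]. What is new here is that one scalar input clamps a lossy, diffracting, strongly nonlinear field at every point, and that one output number certifies it.

In conclusion, we have obtained exact dark solitons that persist unchanged in shape while a reservoir with arbitrary memory builds up. They extend the healing-length law to all times between the picosecond and CW regimes. The waveform that sustains them can be identified from the output, with an error linear in the tolerance and the rise time. It yields the direct share of the polariton interaction and the full reservoir memory from one sample at one detuning.

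## Supplemental Material

Throughout, $\|\cdot\|$ is the norm of $H^1(\mathbb R_x)$, a space closed under multiplication. We take $U_0\in H^1$ with $\int|U_0|^2dx=1$. This includes amplitude defects and phase jumps imaged with finite resolution. The letter $M$ denotes constants that may change from line to line.

### S1. Existence and dependence on the input

Let $f$ be continuous on a compact time interval $I$. The right side of Eq. (3) is a bounded cubic map on $C(I;H^1)$, and free propagation is an isometry of this space. Picard iteration gives a unique solution, which continues in $z$ while its norm stays finite. The potential is real, so $\int|V|^2dx=1$ for every $z$ and $\tau$.

To reach $z=L$ we use the one-dimensional Strichartz estimate [18]. If $i\partial_zV+\partial_x^2V/2\beta=G$ on an interval starting at $z_0$, then

$$\|V\|_{L^4_zL^\infty_x}\le c\,\big(\|V(z_0)\|_{L^2}+\|G\|_{L^1_zL^2_x}\big),$$

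with $c$ independent of the interval.

On an interval of length $\ell$, define

$$Y=\sup_\tau\|V\|_{L^4_zL^\infty_x},\qquad Z=\sup_{\tau,z}\|\partial_xV\|_{L^2},\qquad \mu=|\lambda|\sup_\tau\big(|f|+|K|*|f|\big).$$

Let $Z_0$ be the value of $\sup_\tau\|\partial_xV\|_{L^2}$ at $z_0$. The Strichartz estimate, Duhamel's formula and Hölder's inequality give

$$Y\le c\,(1+\mu\ell^{1/2}Y^2),\qquad Z\le Z_0+3\mu\ell^{1/2}Y^2Z.$$

Choose $24c^2\mu\ell^{1/2}\le1$. The quantity $Y$ grows continuously from zero with the interval, and the first inequality excludes $Y=2c$. Hence $Y<2c$, and the second inequality gives $Z\le2Z_0$. The step $\ell$ does not depend on $z_0$. So $V$ exists on $[0,L]$, with a bound that depends only on $\mu$, $\beta$, $L$ and $U_0$.

The integral form of Eq. (3) is polynomial in $(V,\bar V,f,\lambda)$. Its derivative in $V$ is the identity plus a Volterra operator in $z$, and is therefore invertible. By the analytic implicit function theorem, $V$ and $F$ are real analytic in $(f,\lambda)$. For the same reason they depend analytically on a small added potential in $C([0,L]\times I;H^1)$.

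### S2. The matched waveform

Equation (4) is a Volterra equation of the second kind. It has a unique continuous solution, which is $C^1$ and has $p(0)=1$. Differentiating the convolution in its two forms gives

$$p'+K(0)p=-K'*p,\qquad j+K*j=K,\qquad j=-p'. \tag{S1}$$

Iterating the second relation gives the series in Eq. (10). On $[0,T]$ its $m$th term is bounded by $(\max|j|)^mT^{m-1}/(m-1)!$.

Now let $K\not\equiv0$ be nonnegative, nonincreasing and integrable. Up to any first zero of $p$, the first relation gives $p'+K(0)p\ge0$. Thus $p\ge e^{-K(0)\tau}$, and no zero exists. Equation (4) then gives $p\le1$.

For the limit we use the Paley–Wiener theorem [19]. If $K\in L^1(0,\infty)$ and its Laplace transform satisfies $1+\hat K(s)\ne0$ for $\mathrm{Re}\,s\ge0$, then the solution of $j+K*j=K$ is integrable.

For real $s\ge0$ we have $\hat K(s)\ge0$. For $s=s_1+i\omega$ with $s_1\ge0$ and $\omega\ne0$, put $K_1=Ke^{-s_1\tau}$. Integration by parts gives

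$$-\omega\,\mathrm{Im}\,\hat K(s)=\int_0^\infty(-K_1')(1-\cos\omega\tau)\,d\tau>0.$$

The theorem therefore applies. Integrating $j+K*j=K$ gives

$$p(\infty)=1-\int_0^\infty j\,d\tau=\frac1{1+\int_0^\infty K\,d\tau}=\frac g{g_{\rm cw}}.$$

For the exponential kernel, $\hat p=(s+2\gamma_R)/[s(s+\Lambda)]$, which gives Eq. (9).

### S3. Uniqueness, error bound and convergence

*Statement (i).* At $\lambda=0$ the solution is the freely diffracting field $V_0(x,z)$. The derivative $\partial_\lambda V$ at $\lambda=0$ solves the free equation with source $(f+K*f)\,e^{-\alpha z}|V_0|^2V_0$. Hence

$$\partial_\lambda F(\tau)\big|_{\lambda=0}=(f+K*f)(\tau)\,F'_{\rm cw}(0).$$

If $f\not\equiv p$, then $f+K*f\ne1$ at some $\tau_1$. By S1, $F(\tau_1)-F(0)$ is analytic in $\lambda$ on the whole real line. Its derivative at zero does not vanish, so it has finitely many zeros in each bounded set. ∎

The hypothesis can be met with a phase-jump mask. Let $Q(z)=\int|U|^4dx$. Equation (6) gives the moment identities

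$$\frac{d^2\langle x^2\rangle}{dz^2}=\frac{2\langle k^2\rangle}{\beta^2}+\frac{\lambda e^{-\alpha z}}{\beta}Q,\qquad \frac{d\langle k^2\rangle}{dz}=-\beta\lambda e^{-\alpha z}Q'.$$

At $\lambda=0$ it follows that

$$\partial_\lambda\langle x^2\rangle_{z=L}=\frac1\beta\int_0^Le^{-\alpha z}\big[(L-z)Q-(L-z)^2Q'\big]dz.$$

For $U_0\propto xe^{-x^2/2x_0^2}$ the free intensity expands self-similarly. Then $Q'\le0$ and the integral is positive. The first-order change of the image is thus a nonzero even function, and some centered slit has $F'_{\rm cw}(0)\ne0$.

*The linear response.* Put $f=p+h$ and $\lambda_z=\lambda e^{-\alpha z}$. Define the real-linear operator

$$\mathcal A_\theta W=i\partial_zW+\frac{\partial_x^2W}{2\beta}-\lambda_z|U|^2W-2\theta\lambda_z\,\mathrm{Re}(\bar UW)\,U.$$

The first-order change $W$ of $V$ vanishes at $z=0$ and obeys

$$\mathcal A_{p(\tau)}W=\lambda_z\Big[(h+K*h)|U|^2+2K*\big(p\,\mathrm{Re}(\bar UW)\big)\Big]U. \tag{S2}$$

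By Gronwall's inequality in $z$, the inverse of $\mathcal A_\theta$ with zero initial value is bounded on $C([0,L];H^1)$. The bound is uniform for bounded $\theta$.

Let $W_\theta$ solve $\mathcal A_\theta W_\theta=\lambda_z|U|^2U$ with zero initial value. The sensitivity is

$$S(\tau)=2\int w\,\mathrm{Re}\big(\bar UW_{p(\tau)}\big)\big|_{z=L}\,dx.$$

It is continuous in $\tau$. Since $W_1=\lambda\,\partial_\lambda U$, we have $S(0)=\lambda F'_{\rm cw}(\lambda)$. Also $S=\lambda F'_{\rm cw}(0)+O(\lambda^2)$ uniformly on $[0,T]$. These give the two sufficient conditions for $S\ne0$ stated in the main text.

Write $W=h(\tau)W_{p(\tau)}+\widetilde W$ and $y(\tau)=\sup_z\|\widetilde W\|$. Only the convolution terms of Eq. (S2) drive $\widetilde W$, so

$$y(\tau)\le M\int_0^\tau(|h|+y)\,d\tau'.$$

Gronwall's inequality in $\tau$ gives $y\le M\int_0^\tau|h|\,d\tau'$. The derivative of $F$ with respect to the waveform therefore has the form

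$$\mathcal Dh=Sh+\mathcal Nh,\qquad|\mathcal Nh(\tau)|\le M\int_0^\tau|h|\,d\tau'. \tag{S3}$$

*Statement (ii).* For $\tau\ge0$ the rising edge adds to the bracket in Eq. (3) the term

$$B=\int_{-t_r}^0K(\tau-\tau')f(\tau')|V(\tau')|^2d\tau'.$$

The field during the edge does not depend on the later waveform, and S1 bounds it uniformly. Hence $\|B\|\le Mt_r$.

Let $m(T')=\max_{[0,T']}|h|$. By causality we may continue $h$ as a constant beyond $T'$ without changing $F$ on $[0,T']$. For small $m$ and $t_r$, Taylor's theorem then gives

$$|F-F_{\rm cw}-\mathcal Dh|\le M(m^2+t_r)\quad\text{on }[0,T'],$$

with constants independent of $T'\le T$. Since $\min|S|>0$, Eq. (S3) implies

$$|h(\tau)|\le M(\varepsilon+t_r+m^2)+M\int_0^\tau|h|\,d\tau'.$$

Gronwall's inequality gives $m\le M_1(\varepsilon+t_r+m^2)$ for some $M_1\ge1$.

Choose $d\le1/(2M_1)$ small enough for the Taylor estimate to hold. Then $m\le d$ implies $m\le2M_1(\varepsilon+t_r)$. Take $M=2M_1$ in the statement, so that this last quantity is less than $d$. The function $m(T')$ is continuous and starts below $d$, so it can never reach $d$. This proves Eq. (11). ∎

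*Statement (iii).* The function $S$ has one sign, so an admissible $\kappa$ exists. Use the equivalent norm $\max_{[0,T]}e^{-\nu\tau}|h|$. By Eq. (S3), the operator $1-\kappa\mathcal D$ has norm at most

$$\max|1-\kappa S|+|\kappa|M/\nu,$$

which is less than one for large $\nu$. The map (12) fixes $p$, and its remainder is quadratic in $h$. It therefore reduces the distance to $p$ by a fixed factor throughout a neighborhood of $p$. ∎

### S4. Mobile and nonlinear reservoirs

Replace the blueshift in Eq. (2) by $\Phi=\sum_{m\ge1}\Phi_m[\rho]$, where $\rho=|\Psi|^2$. Each $\Phi_m$ is a real, causal polynomial functional, homogeneous of degree $m$. It acts within a plane of constant $z$, as appropriate for a paraxial beam. It commutes with translations and reflections of $x$.

At wavenumber $k$ we take $\Phi_1=g(\rho+K_k*\rho)$, with $g\neq0$ and $K_k\in C^1$. The terms with $m\ge2$ are purely delayed, so they vanish at $\tau=0$.

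Define linear operators on $C[0,T]$ through the derivative of $\Phi_m$ at the uniform density $f$:

$$\Phi_m'[f]\,(fa\cos kx)=\big(\mathcal L_m(k)\,a\big)\cos kx.$$

We assume that they are continuous in $k$ and that their norms are at most $M^m$.

Launch $\sqrt{n_0f}\,(1+\zeta\cos kx)$ with $\zeta$ infinitesimal. Write the field as the uniform solution times $1+\zeta(a+ib)\cos kx$, and put $q=k^2/2\beta$. The imaginary part of the linearized equation gives $\partial_za=qb$. The real part then gives

$$\partial_z^2a+q^2a=-\frac{2q}{u}\sum_{m\ge1}n_0^me^{-m\alpha z}\mathcal L_m(k)\,a, \tag{S4}$$

with $a=1$ and $\partial_za=0$ at $z=0$. The output contrast is proportional to $a(L,\tau)$.

Let $\mu_m(k,\tau)=\mathcal L_m(k)1$. We claim that the contrast is independent of $\tau$ for all $k$ and all small $n_0$ if and only if every $\mu_m$ is independent of $\tau$.

If every $\mu_m$ is independent of $\tau$, Eq. (S4) has a solution independent of $\tau$, and its solution is unique.

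Conversely, expand $a=\sum n_0^ma_m$, with $a_0=\cos qz$. Suppose that $\mu_1,\dots,\mu_{m-1}$ are independent of $\tau$. Then so are $a_0,\dots,a_{m-1}$, and

$$a_m(L,\tau)=-\frac2u\,\mu_m(k,\tau)\,J_m(q)+\text{terms independent of }\tau,$$

where

$$J_m(q)=\int_0^Le^{-m\alpha z}\sin[q(L-z)]\cos(qz)\,dz.$$

The function $J_m$ is analytic and is positive for $0<qL<\pi/2$, so its zeros are isolated. Away from them, constant contrast makes $\mu_m$ independent of $\tau$. Continuity in $k$ covers the remaining points, and induction proves the claim.

For $m=1$ the condition reads $f+K_k*f=1$ for every $k$. By Eq. (10), $f$ determines the kernel, so all $K_k$ coincide on $[0,T]$ and $f=p$. For $m\ge2$, Euler's identity gives $\mu_m(0,\tau)=m\Phi_m[f](\tau)$. This vanishes at $\tau=0$, so it must vanish throughout. ∎

Diffusion gives $K_k=2\gamma_re^{-(2\gamma_R+Dk^2)\tau}$, which depends on $k$. Two-photon feeding of the reservoir in Eq. (1c) gives $\Phi_2[f]\propto K*f^2$, and bimolecular decay gives $\Phi_2[f]\propto-K*(K*f)^2$. Neither is zero for $\tau>0$. Each mechanism on its own therefore rules out a common frozen waveform.

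If only $\Phi_1$ is present, the argument can be applied at one $k$. The solution of $f+K_k*f=1$ freezes that grating at every $n_0$. It is the only waveform to do so when $J_1(q)\ne0$.

### S5. Derivation of the envelope equation

Put $\Omega=2XC\Delta$ and $\delta=-C^2\Delta$, where $\Delta$ is the splitting between the polariton branches. We let $\Delta\to\infty$ at fixed $X$, with $L$, a time window $[0,T]$ and the other coefficients of Eqs. (1) fixed. In Ref. [3], $\hbar\Delta=9.1$ meV, while the blueshift for a 7 μm wide soliton is about 43 μeV.

Remove the factor $e^{i(k_0z-\delta t)}$ from both fields, with $v_gk_0=\delta-\Omega^2/4\delta$. The waveguide is empty at $t=0$, and the input is $A|_{z=0}=C\,\mathcal E(t)\,U_0(x)$. Here $\mathcal E$ is smooth and vanishes for $t\le0$, and all derivatives of $U_0$ are square integrable. Let $\Psi$ solve Eq. (2) with input $\mathcal EU_0$. We show that for large $\Delta$

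$$\sup_{z,t}\|A-C\Psi\|\le M\Delta^{-1/2},\qquad\Big(\int_0^T\|A-C\Psi\|^2_{z=L}\,dt\Big)^{1/2}\le M\Delta^{-1}. \tag{S5}$$

*The approximate solution.* Set $\mathbf w=(A,\psi)$, $\mathbf e_-=(C,-X)$ and $\mathbf e_+=(X,C)$. Equations (1a) and (1b) become

$$\mathcal P\mathbf w=\Delta\,\mathbf e_+(\mathbf e_+\!\cdot\mathbf w)+\mathbf N,\qquad\mathbf N=\big(0,\;g_X(|\psi|^2+n_R)\psi\big),$$

where

$$\mathcal P=i\partial_t+\mathrm{diag}\Big(i\gamma_p+iv_g\partial_z+\frac{v_g}{2\beta}\partial_x^2,\;\;i\gamma_e+i\gamma_r\Big).$$

Insert $\mathbf w_0=\Psi\mathbf e_-$ and $n_{R0}=X^2K*|\Psi|^2$. These satisfy Eq. (1c). The vanishing of the $\mathbf e_-$ component of $\mathcal P\mathbf w_0-\mathbf N$ is exactly Eq. (2). What remains is $\chi\,\mathbf e_+$, with $\chi$ independent of $\Delta$ and zero for $t\le0$.

The field $\Psi$ exists by S1. It is smooth, because its successive derivatives obey linear equations with coefficients and sources already controlled. Hence $\chi$ is smooth too.

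Now define

$$\mathbf w_1=\mathbf w_0+\big(0,\ \chi/(C\Delta)\big).$$

The correction cancels $\chi\,\mathbf e_+$ and leaves the photon input unchanged. The pair $(\mathbf w_1,n_{R0})$ satisfies all three equations up to residuals that are $O(1/\Delta)$ in $H^1$, as are their $z$ derivatives.

*The error.* Integration along the characteristics of Eqs. (1) gives a unique local solution, which continues while its $H^1$ norm is bounded uniformly in $z$. It is smooth, since the data vanish to all orders at $t=0$.

Let $R=(R_A,R_\psi,R_n)$ be its difference from $(\mathbf w_1,n_{R0})$. Then $R=0$ at $t=0$, and $R_A=0$ at $z=0$. While $\sup_z\|R\|\le1$, the error obeys the linear part of the system with a source $G$ satisfying

$$\|G\|\le M\big(\|R\|+\Delta^{-1}\big),\qquad\|\partial_zG\|\le M\big(\|\partial_zR\|+\|R\|+\Delta^{-1}\big).$$

The matrix $\Delta\,\mathbf e_+\mathbf e_+^{\mathsf T}$ and the diffraction operator are self-adjoint, and the losses are nonnegative. Hence

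$$\frac d{dt}\int_0^L\|R\|^2dz+v_g\Big[\|R_A\|^2\Big]_{z=0}^{z=L}\le2\int_0^L\|R\|\,\|G\|\,dz. \tag{S6}$$

Gronwall's inequality bounds both $\int_0^L\|R\|^2dz$ and $\int_0^t\|R_A\|^2_{z=L}\,dt'$ by $M\Delta^{-2}$.

At $z=0$, the errors $R_\psi$ and $R_n$ obey ordinary differential equations whose only large coefficient is the real frequency $C^2\Delta$. Thus $\|R\|_{z=0}\le M/\Delta$. The photon equation at $z=0$ reads

$$iv_g\partial_zR_A=XC\Delta\,R_\psi+G_A,$$

so $\|\partial_zR_A\|_{z=0}\le M$. Applying Eq. (S6) to $\partial_zR$, with this bounded inflow, gives $\int_0^L\|\partial_zR\|^2dz\le M$. Finally,

$$\sup_z\|R\|^2\le\|R\|_{z=0}^2+2\Big(\int_0^L\|R\|^2dz\int_0^L\|\partial_zR\|^2dz\Big)^{1/2}\le\frac M\Delta.$$

For large $\Delta$ this is less than one. The assumed bound therefore persists to $t=T$, which proves Eq. (S5). ∎

For a fixed smooth pulse that is positive on the measurement window, this error simply adds to $\varepsilon$ in Eq. (11). The constant in Eq. (S5) depends on the rising edge, so the limit $\Delta\to\infty$ is taken before $t_r\to0$.

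The estimates use only that $\mathbf N$ is polynomial. The saturation interaction of Ref. [7], with strength $g_s$, adds to $\mathbf N$ the vector

$$-\tfrac12g_s\big(|\psi|^2\psi,\ \ 2|\psi|^2A+\psi^2\bar A\big).$$

Projection on $\mathbf e_-$ again gives Eq. (2), now with $g=g_XX^4+2g_sX^3C$ and with $K$ multiplied by $g_XX^4/g$.
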